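# A short proof of the Sakai–Switzer separation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Switzer proved that the known implications between Martin's Maximum, the subproper and subcomplete forcing axioms above a cardinal, and the failure of square are the only ones. We give a simpler proof. By forcing over a model of Martin's Maximum, we reduce the preservation arguments to one short lemma about stationary sets. No iteration has to be shown subproper or subcomplete, and neither generic embeddings of the universe nor Barwise theory is used.

## 1. Introduction

Write $\mathfrak c=2^{\aleph_0}$, and abbreviate as follows.

- $\mathsf{SP}(\kappa)$ is $\infty\text{-}\mathsf{SubPFA}\restriction\kappa$, and $\mathsf{SC}(\kappa)$ is $\infty\text{-}\mathsf{SCFA}\restriction\kappa$. For $\kappa=\mathfrak c$ these are $\infty\text{-}\mathsf{SubPFA}$ and $\infty\text{-}\mathsf{SCFA}$.
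- $\mathsf{MA}^+$ is $\mathsf{MA}^+(\sigma\text{-closed})$.
- $\mathsf{NoSq}(\kappa)$ says that $\square_\eta$ fails for all cardinals $\eta\ge\kappa$.

The diagram of [SS, Figure 1], including the trivial arrow mentioned in a footnote there, consists of these known implications:

$$
\begin{gathered}
\mathsf{MM}\to\mathsf{SP}(\mathfrak c)\to\mathsf{SP}(\nu)\to\mathsf{SP}(\mu)\to\mathsf{PFA}\to\mathsf{NoSq}(\omega_1),\\
\mathsf{MM}\to\mathsf{MA}^+\to\mathsf{NoSq}(\omega_1)\to\mathsf{NoSq}(\mathfrak c)\to\mathsf{NoSq}(\nu^\omega)\to\mathsf{NoSq}(\mu^\omega),\\
\mathsf{SC}(\mathfrak c)\to\mathsf{SC}(\nu)\to\mathsf{SC}(\mu),\\
\mathsf{SP}(\kappa)\to\mathsf{SC}(\kappa)\to\mathsf{NoSq}(\kappa^\omega)\qquad(\kappa=\mathfrak c,\nu,\mu).
\end{gathered}
$$

**Theorem** (Sakai–Switzer [SS, Main Theorem 1.1]). *Assume that a supercompact cardinal is consistent. Let $\mathfrak c\le\nu\le\lambda<\mu=\lambda^+$ be cardinals with $\nu^\omega<\mu$. If no path in the diagram leads from one statement to another, then there is a model of ZFC in which the first holds and the second fails.*

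When $\nu=\mathfrak c$, the statements with parameters $\mathfrak c$ and $\nu$ coincide and count as one. For the two rows to be distinct we must have $\nu\ge\omega_3$, because $\mathsf{SP}(\nu)$ implies $\mathsf{PFA}$ and hence $\mathfrak c\ge\omega_2$.

### Previous work

The only proof I know is that of [SS]. It adds a square sequence or a nonreflecting stationary set, and it has three main components.

1. Two three-step iterations are shown to be $\infty$-subcomplete and $\infty$-subproper, respectively. For an arbitrary full model, one lifts its embedding to a generic extension, applies the definition there, and restricts the new embedding back.
2. Cox's preservation theorem [Co], which is formulated with generic elementary embeddings, then gives the forcing axiom in the extension.
3. Stronger axioms are refuted by a theorem of Jensen [J], in the refined form due to Fuchs [Fu, Lemma 3.5]. Its proof uses Barwise theory, and it remains the standard tool in [FSa].

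Sakai's recent model of $\mathsf{SCFA}+\diamondsuit^+$ [Sa] gives another proof that $\mathsf{SCFA}$ does not imply $\mathsf{MA}^+$, by way of a new iteration theorem.

### What is new

We use the same two forcing notions as [SS], but we start from MM. Then the auxiliary iteration only has to preserve stationary subsets of $\omega_1$, and this can be checked one factor at a time.

- Component 1 is replaced by Lemma 1, which concerns forcing over a single universe and lifts no embedding.
- Component 2 is replaced by a direct use of a generic filter over a model of size $\omega_1$.
- Component 3, which [SS] quotes, receives an elementary proof by pruning a tree (Section 6). A reader who accepts the citation can stop after Section 5.

We also prove that $\mathsf{MA}^+$ does not imply $\mathsf{SC}(\mu)$, a case not written out in [SS]. We do not reprove the preservation theorems of [SS] over arbitrary ground models, since the Theorem does not need them.

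## 2. Definitions and standard facts

A poset is *ssp* if it preserves stationary subsets of $\omega_1$. It is *$\omega$-distributive* if it adds no $\omega$-sequences of ordinals. $\mathsf{FA}(Q)$ says that any $\omega_1$ dense subsets of $Q$ are met by a filter. MM is $\mathsf{FA}(Q)$ for all ssp $Q$. The letter $\chi$ denotes a sufficiently large regular cardinal.

### Subversion forcing

A transitive model $\bar N$ is *full* if, for some $\gamma$, we have $L_\gamma(\bar N)\models\mathsf{ZFC}^-$ and every $f:x\to\bar N$ in $L_\gamma(\bar N)$ with $x\in\bar N$ has its range in $\bar N$.

Fix a poset $Q$ and cardinals $\kappa,\theta$. A *frame* is an elementary embedding $\sigma:\bar N\to N$ such that:

- $N=(L_\tau[A],\in,A)\models\mathsf{ZFC}^-$, with $\theta<\tau$ and $H_\theta\subseteq N$;
- $\bar N$ is countable, transitive and full;
- $Q,\kappa,\theta\in\operatorname{ran}\sigma$.

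Write $\bar x=\sigma^{-1}(x)$. Given a parameter $s\in\operatorname{ran}\sigma$, a *variant* of $\sigma$ is an elementary $\sigma':\bar N\to N$ that agrees with $\sigma$ at $\bar Q,\bar\kappa,\bar\theta,\bar s$ and at every ordinal below $\bar\kappa$.

The following definitions are from [SS], after [J] and [FSw]. We omit the prefix $\infty$. Each is required for all sufficiently large $\theta$, all frames and all $s$. The name $\dot H$ denotes the generic filter.

- $Q$ is *subproper above $\kappa$* if every $q_0\in Q\cap\operatorname{ran}\sigma$ has an extension forcing that there is a variant $\sigma'$ with $\sigma'(\bar q_0)=q_0$ and $\sigma'^{-1}[\dot H]$ generic over $\bar N$.
- $Q$ is *subcomplete above $\kappa$* if, for every $\bar H\subseteq\bar Q$ generic over $\bar N$, some condition forces that there is a variant $\sigma'$ with $\sigma'[\bar H]\subseteq\dot H$.

$\mathsf{SP}(\kappa)$ and $\mathsf{SC}(\kappa)$ are the forcing axioms for these two classes. The unrestricted classes are the case $\kappa=\omega$. They equal the classes for $\kappa=\mathfrak c$, because the embeddings fix reals and $s$ can include a surjection from the reals onto $\mathfrak c$.

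Frames are plentiful. Let $A$ be a set of ordinals coding $H_\theta$, let $\tau>\theta,\sup A$ be regular, and put $N=L_\tau[A]$. By condensation, $L_{\tau^+}[A]$ witnesses that $N$ is full. Taking countable elementary submodels of $L_{\tau^+}[A]$ shows that club many countable subsets of $N$ are ranges of frames.

### Three posets

Each of the following is ordered by end-extension.

- For regular $\rho\ge\omega_2$, the poset $\mathrm{NR}_\rho$ consists of the functions $p:\delta\to2$, with $\delta<\rho$, such that $p^{-1}(1)\subseteq\operatorname{cof}(\omega)$ and $p^{-1}(1)$ is nonstationary in every $\beta\le\delta$ of uncountable cofinality. It adds a nonreflecting stationary subset of $\rho\cap\operatorname{cof}(\omega)$, and no sequences of ordinals of length less than $\rho$ [Cu, Example 6.5].

- For uncountable $\lambda$, the poset $\mathrm{Sq}_\lambda$ consists of the sequences $p=\langle C_\alpha:\alpha\le\delta_p,\ \alpha\text{ limit}\rangle$, with $\delta_p<\lambda^+$ a limit ordinal. Each $C_\alpha$ is club in $\alpha$, has order type at most $\lambda$, and satisfies $C_\alpha\cap\beta=C_\beta$ at its limit points $\beta$. This poset adds a $\square_\lambda$-sequence, and no $\lambda$-sequences of ordinals [Cu, Example 6.6].

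- For unbounded $E\subseteq\rho$, the poset $F_E$ consists of the countable closed subsets of $E$ that have a maximum. It adds a club in $\rho$ contained in $E$. If $\rho$ is regular and $E\subseteq\rho\cap\operatorname{cof}(\omega)$ is stationary, then every condition has extensions of arbitrarily large countable order type [Fr; FMS].

### Large cardinals

We use the following results of Foreman, Magidor and Shelah [FMS].

- If $\eta$ is supercompact, then some $\eta$-c.c. poset of size $\eta$ forces MM and $2^\omega=2^{\omega_1}=\omega_2=\eta$.
- If $\eta$ is supercompact, then $\mathrm{Col}(\omega_1,{<}\eta)$ forces $\mathsf{MA}^+$ and CH.
- $\mathsf{MA}^+$ implies that, for regular $\rho\ge\omega_2$, every stationary subset of $\rho\cap\operatorname{cof}(\omega)$ reflects.

We also use that supercompactness survives small forcing and is relatively consistent with GCH.

## 3. The main lemma

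Part (b) extends an idea of Fuchs and Minden [FM], who considered $\omega$-distributive forcing of size $\omega_1$.

**Lemma 1.**

(a) *If $Q$ is subproper above $\kappa$ and $\omega_1\le\rho\le\kappa$, then $Q$ preserves stationary subsets of $[\rho]^\omega$.*

(b) *If $Q$ is subcomplete above $\kappa$, and $T$ is an $\omega$-distributive ssp poset of size at most $\kappa$, then $Q\times T$ is ssp.*

*Proof.* (a) Let $\mathcal S\subseteq[\rho]^\omega$ be stationary, and let $q_0$ force $\dot f:\rho^{<\omega}\to\rho$. Choose a frame whose range $X$ contains $q_0$ and $s=\langle\dot f,\rho\rangle$, with $X\cap\rho\in\mathcal S$. Take $q\le q_0$ as in the definition, a generic $H\ni q$, and the resulting variant $\sigma'$.

The filter $\sigma'^{-1}[H]$ decides every value of $\sigma^{-1}(\dot f)$. So $\sigma'[\bar\rho]$ is closed under $\dot f^H$. But $\sigma'[\bar\rho]=\sigma[\bar\rho]=X\cap\rho\in\mathcal S$.

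(b) We may assume that $T\subseteq\kappa$ as a set. Let $A\subseteq\omega_1$ be stationary, and let $(q_0,t_0)$ force that $\dot C$ is club in $\omega_1$. Put $s=\langle T,\dot C,q_0,t_0\rangle$.

We first find a frame $\sigma$ with $s$ in its range and $\delta:=\omega_1^{\bar N}\in A$, a filter $\bar K\subseteq\bar T$ generic over $\bar N$, and a condition $t\le t_0$ forcing $\sigma[\bar K]\subseteq\dot K$.

To do so, fix $N$ and a function $f:N^{<\omega}\to N$ whose countable closure points are ranges of frames and contain $s$. Let $K\ni t_0$ be $T$-generic. In $V[K]$ the set $A$ is stationary. So there is a countable $X\subseteq N$, closed under $f$, such that $X\cap\omega_1\in A$ and $K\cap X$ meets every dense subset of $T$ in $X$. By distributivity, $X$ and $K\cap X$ are countable sets of $V$. Some $t\le t_0$ in $K$ forces that the latter set is contained in $\dot K$. Collapsing $X$ gives $\sigma$ and $\bar K$.

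Back in $V$, choose $\bar H\ni\bar q_0$ that is $\bar Q$-generic over $\bar N[\bar K]$. Then $\bar H\times\bar K$ is generic over $\bar N$. Subcompleteness gives $q$ forcing that some variant $\sigma'$ maps $\bar H$ into $\dot H$. Since $q$ forces $q_0\in\dot H$, we may assume $q\le q_0$.

Let $H\times K\ni(q,t)$ be generic. As $\bar K\subseteq\bar\kappa$, we have $\sigma'[\bar K]=\sigma[\bar K]$. Therefore
$$\sigma'[\bar H\times\bar K]\subseteq H\times K.$$
For unboundedly many $i<\delta$, some member of $\bar H\times\bar K$ forces $i\in\sigma^{-1}(\dot C)$. Since $\sigma'(i)=i$, all these $i$ belong to $\dot C^{H\times K}$. Hence $\delta\in A\cap\dot C^{H\times K}$. ∎

## 4. Forcing over a model of MM

Call $(M,g)$ a *generic pair* for a poset $B$ if $B\in M\prec H_\chi$, $|M|=\omega_1\subseteq M$, and $g$ is a filter on $B\cap M$ meeting every dense subset of $B$ that lies in $M$. The next observation is Woodin's [W, proof of Theorem 2.53].

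**Lemma 2.** *Assume MM. If $B$ is ssp, $b\in B$ and $x\in H_\chi$, then there is a generic pair for $B$ with $x\in M$ and $b\in g$.*

*Proof.* Take $X\prec H_\chi$ of size $\omega_1$ with $\omega_1\cup\{B,b,x\}\subseteq X$. Take a filter $F\ni b$ meeting every maximal antichain in $X$. If $f\in X$ is a function on a maximal antichain, let $[f]$ be its value at the member of that antichain in $F$. Let $M$ be the set of all $[f]$, and let $g=F\cap M$.

Constant functions show that $X\subseteq M$. Passing to a common refinement of finitely many antichains, and choosing witnesses pointwise, verifies the Tarski–Vaught test for $M$.

Suppose $[f]$ is dense. In $X$, refine $\operatorname{dom}f$ by replacing each $a$ for which $f(a)$ is dense with a maximal antichain below $a$ contained in $f(a)$. The member of $F$ in this refinement lies in $[f]$. It also lies in $M$, as it is $[\mathrm{id}]$. So $g$ meets all dense sets in $M$. Since its members are pairwise compatible, it follows that $g$ is directed. ∎

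**Lemma 3.** *Assume MM, and let $B=P*\dot Q*\dot R$ be ssp. Suppose that, for every generic pair $(M,g)$ for $B$ with $P,\dot Q,\dot R\in M$, the first coordinates of the members of $g$ have a lower bound in $P$. Then $P$ forces $\mathsf{FA}(\dot Q)$.*

*Proof.* Let $p_0$ force that the sets $\dot D_i$, for $i<\omega_1$, are dense in $\dot Q$. Take such a generic pair with this sequence in $M$ and with some first coordinate below $p_0$. A lower bound for the first coordinates forces that the second coordinates form a directed set meeting every $\dot D_i$. ∎

The auxiliary posets $R$ below are the usual ones, from [B] and [CFM]. By mixing with the trivial poset, we may assume that every condition forces $\dot Q$ to be in the class under discussion.

**Proposition 4.** *Assume MM, and let $\rho\ge\omega_2$ be regular. Then $\mathrm{NR}_\rho$ forces $\mathsf{FA}(Q)$ for every $Q$ that preserves stationary subsets of $[\rho]^\omega$. In particular, it forces $\mathsf{PFA}$, and $\mathsf{SP}(\kappa)$ for all $\kappa\ge\rho$.*

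*Proof.* The last sentence follows from the first by properness and Lemma 1(a).

Let $G\subseteq P=\mathrm{NR}_\rho$ be generic, and work in $V[G]$. Let $S$ be the generic set and $E=(\rho\cap\operatorname{cof}(\omega))\setminus S$. Then $E$ is stationary, since every club has a limit point of cofinality $\omega_1$, and $S$ does not reflect there.

For stationary $A\subseteq\omega_1$, the set
$$\mathcal E_A=\{x\in[\rho]^\omega: x\cap\omega_1\in A,\ \sup x\in E\}$$
is stationary. Indeed, given $f:\rho^{<\omega}\to\rho$, choose $\alpha\in E\setminus\omega_1$ closed under $f$, and a countable cofinal $b\subseteq\alpha$. For club many $i<\omega_1$, the closure of $b\cup i$ under $f$ meets $\omega_1$ in $i$. Take such an $i$ in $A$.

Let $H$ be $Q$-generic, and let $R=F_E$ as computed in $V[G][H]$. There $\mathcal E_A$ is still stationary. Given $c_0\in R$ and a name $\dot C$ for a club in $\omega_1$, take a countable $X\prec H_\chi$ containing $R,c_0,\dot C$, with $X\cap\rho\in\mathcal E_A$. Choose $c_0\ge c_1\ge\cdots$ in $X$ meeting every dense set in $X$. Then $\bigcup_n c_n\cup\{\sup(X\cap\rho)\}$ is a condition, and it forces $X\cap\omega_1\in A\cap\dot C$. So $Q*\dot R$ is ssp in $V[G]$. Since $P$ adds no subsets of $\omega_1$, the iteration $P*\dot Q*\dot R$ is ssp in $V$.

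Now let $(M,g)$ be as in Lemma 3. The union of the first coordinates is a function $p:\delta\to2$, where $\delta=\sup(M\cap\rho)<\rho$. Let $\pi:\bar M\to M$ invert the transitive collapse. The $\bar M$-generic filter $\pi^{-1}[g]$ adds a club $C$ in $\pi^{-1}(\rho)$. Its members have cofinality $\omega$ in $\bar M$ and lie outside the generic nonreflecting set.

The map $\pi$ is continuous at ordinals of $\bar M$-cofinality $\omega$. So $\pi[C]$ is a club in $\delta$ on which $p$ is $0$. Thus $p$ is a condition, and Lemma 3 applies. ∎

**Proposition 5.** *Assume MM, and let $\lambda$ be uncountable. Then $\mathrm{Sq}_\lambda$ forces $\mathsf{SC}(\kappa)$ for all $\kappa\ge\lambda^+$.*

*Proof.* Let $P=\mathrm{Sq}_\lambda$. In the extension, let $T$ be the set of countable clubs $C_\alpha$ on the generic sequence, ordered by end-extension. So $|T|\le\lambda^+$.

Let $D\subseteq P*\dot T$ consist of the pairs $(p,\check c)$ in which $c$ is the top club of $p$ and is countable. This set is dense. Given $(p,\dot c)$, first extend $p$ so that it decides $\dot c=C_\alpha$ with $\alpha\le\delta_p$. Then put $C_\alpha\cup\{\alpha\}\cup\{\delta_p+n:0<n<\omega\}$ at position $\delta_p+\omega$.

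Consider a chain in $D$ of size at most $\omega_1$ with no strongest member. Take the union of its first coordinates, and put the union of its second coordinates on top. The new club coheres with the earlier ones and has order type at most $\omega_1\le\lambda$. So the result is a condition of $P$. If the chain is countable, this construction gives a lower bound in $D$.

Thus $D$ is $\sigma$-closed. Since $P$ adds no subsets of $\omega_1$, it forces that $\dot T$ is $\omega$-distributive and ssp. If $\dot Q$ is forced to be subcomplete above $\kappa$, then $P*(\dot Q\times\dot T)$ is ssp by Lemma 1(b).

Let $(M,g)$ be as in Lemma 3, with $\dot R=\dot T$. Every member of $g$ has an extension in $g$ whose $P*\dot T$ part lies in $D$. These parts are pairwise compatible, so they form a chain of size at most $\omega_1$. By the construction above, their first coordinates have a lower bound. Lemma 3 applies. ∎

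## 5. Proof of the Theorem

A *closed copy of $\omega_1$* is the range of a continuous increasing map from $\omega_1$ to the ordinals. The following result is proved in Section 6.

**Proposition 6** (Jensen [J]; Fuchs [Fu, Lemma 3.5]). *Assume $\mathsf{SC}(\kappa)$, and let $\rho>\kappa^\omega$ be regular. Then every stationary $S\subseteq\rho\cap\operatorname{cof}(\omega)$ contains a closed copy of $\omega_1$. In particular, $S$ reflects.*

Start with a model $V_0$ of GCH with a supercompact cardinal $\eta$.

**A model of $\mathsf{MA}^+$.** Force over $V_0$ with $\mathrm{Col}(\omega,\omega_1)$ to get $V_1$, and then with $\mathrm{Col}(\omega_1,{<}\eta)$ to get $V_2$. In $V_2$ we have $\mathsf{MA}^+$ and GCH, so $\mathsf{PFA}$ fails. An argument of Silver (see [Fr]) shows that $\mathsf{SC}(\kappa)$ fails for every $\kappa$.

Take a regular $\rho>\eta,\kappa^\omega$, and let $S$ be the set of $\alpha<\rho$ whose $V_0$-cofinality is $\omega_1^{V_0}$. In $V_2$, this is a subset of $\operatorname{cof}(\omega)$, and it is stationary by the $\eta$-c.c. Suppose it contains a closed copy of $\omega_1$, with supremum $\delta$.

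Then $\operatorname{cf}^{V_0}(\delta)>\omega_1^{V_0}$. The ordinals of $V_0$-cofinality $\omega$ are stationary in $\delta$ in $V_0$. They remain so in $V_1$, since the first poset is smaller than $\operatorname{cf}^{V_0}(\delta)$. They remain so in $V_2$ by $\sigma$-closure. Yet they miss the closed copy, a contradiction. So $\mathsf{SC}(\kappa)$ fails, by Proposition 6.

**The other models.** Let $V$ be the standard MM extension of $V_0$. In $V$ we have $\mathfrak c=\omega_2$, and $2^\kappa=\kappa^+$ for all uncountable $\kappa$.

Let $\nu,\lambda,\mu$ be any cardinals of $V$ satisfying the hypothesis of the Theorem. This allows all $\omega_2\le\nu\le\lambda$, except $\nu=\lambda$ of countable cofinality, which König's theorem excludes in any model. The alephs with the same indices satisfy the hypothesis in $V_2$ as well, provided $\nu<\lambda$ or their cofinality stays uncountable. In any case, the conclusions about $V_2$ hold for all values of the parameters.

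Each poset in the table below has size $\rho$ for some regular $\rho\ge\omega_2$, and adds no sequences of ordinals of length less than $\rho$. So it preserves all cardinals and all values of $\kappa^\omega$.

| | Model | Holds | Fails |
|---|---|---|---|
| 1 | $V^{\mathrm{NR}_{\omega_2}}$ | $\mathsf{SP}(\mathfrak c)$ | $\mathsf{MA}^+$ |
| 2 | $V^{\mathrm{NR}_{\omega_3}}$ | $\mathsf{SP}(\nu)$ | $\mathsf{MA}^+$, $\mathsf{SC}(\mathfrak c)$ |
| 3 | $V^{\mathrm{NR}_{\mu}}$ | $\mathsf{SP}(\mu)$ | $\mathsf{MA}^+$, $\mathsf{SC}(\nu)$ |
| 4 | $V^{\mathrm{NR}_{\mu^+}}$ | $\mathsf{PFA}$ | $\mathsf{MA}^+$, $\mathsf{SC}(\mu)$ |
| 5 | $V^{\mathrm{Sq}_{\omega_1}}$ | $\mathsf{SC}(\mathfrak c)$ | $\mathsf{NoSq}(\omega_1)$ |
| 6 | $V^{\mathrm{Sq}_{\omega_2}}$ | $\mathsf{SC}(\nu)$ | $\mathsf{NoSq}(\mathfrak c)$ |
| 7 | $V^{\mathrm{Sq}_{\lambda}}$ | $\mathsf{SC}(\mu)$ | $\mathsf{NoSq}(\nu^\omega)$ |
| 8 | $V_2$ | $\mathsf{MA}^+$ | $\mathsf{PFA}$, $\mathsf{SC}(\mu)$ |

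Rows 2 and 6 assume $\nu\ge\omega_3$, and are omitted when $\nu=\mathfrak c$.

In rows 1–7, the "Holds" entry comes from Propositions 4 and 5. In rows 1–4, the nonreflecting stationary set refutes $\mathsf{MA}^+$. It also refutes the listed $\mathsf{SC}$ axiom by Proposition 6, since $\mathfrak c^\omega<\omega_3$, $\nu^\omega<\mu$ and $\mu^\omega=\mu$. In rows 5–7, the generic square sequence gives the failure. Row 7 uses $\nu^\omega\le\lambda$.

It remains to read the diagram.

- MM has a path to every statement.
- Each of the other eight forcing axioms is the "Holds" entry of a row. Every statement it does not reach is, or has a path to, a "Fails" entry of that row.
- All four $\mathsf{NoSq}$ statements hold in rows 4 and 8, and each forcing axiom fails in at least one of these two rows.
- Rows 5–7 separate the $\mathsf{NoSq}$ statements from one another.

This covers every pair. ∎

## 6. An elementary proof of Proposition 6

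We show that $F_S$ is subcomplete above $\kappa$. Then $\mathsf{SC}(\kappa)$ gives a filter containing conditions of arbitrarily large countable order type, and its union is a closed copy of $\omega_1$.

The pruning below is familiar from Namba combinatorics. Steps 2 and 3 do the job of Jensen's transfer lemma for infinitary theories.

Fix a large $\theta$, a frame $\sigma:\bar N\to N$ and a parameter $s$. We may assume that $s$ lists $F_S,S,\rho,\kappa,\theta$. It suffices to find a variant $\sigma'$ in $V$ with
$$\delta:=\sup\sigma'[\bar\rho]\in S.$$
Indeed, for every generic $\bar H$, the set $\bigcup\sigma'[\bar H]\cup\{\delta\}$ is then a condition below every member of $\sigma'[\bar H]$.

**Step 1: a tree of partial variants.** Add constants for $s$ and for the ordinals below $\kappa$ to the language of $N$. Let $Z$ be the set of all countable sets of formulas in the variables $v_0,v_1,\dots$. Then $Z\in\operatorname{ran}\sigma$ and $|Z|=\kappa^\omega<\rho$.

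For $z\in Z$, let $T_z$ be the tree of finite sequences $t$ from $N$ that satisfy every formula of $z$ whose free variables are among the $v_i$ with $i<|t|$. Write $t<_\alpha u$ if $u$ properly extends $t$ and has an entry in the interval $(\alpha,\rho)$.

Enumerate $\bar N$ as $\langle a_n:n<\omega\rangle$. Let $z^*$ be the set of formulas with constants from $\{s\}\cup\sigma[\bar\kappa]$ that are true of $\langle\sigma(a_n):n<\omega\rangle$. Every infinite branch $y$ of $T_{z^*}$ gives a variant, namely $a_n\mapsto y(n)$.

It is enough to find a nonempty $W\subseteq T_{z^*}$ such that
$$\forall t\in W\ \ \forall\alpha<\rho\ \ \exists u\in W\quad t<_\alpha u.\tag{$*$}$$
Given such a $W$, take $Y\prec H_\chi$ with $W,\rho\in Y$ and $Y\cap\rho=\delta\in S$. Let $\langle\alpha_n:n<\omega\rangle$ be cofinal in $\delta$, and choose $u_0<_{\alpha_0}u_1<_{\alpha_1}\cdots$ in $W\cap Y$. The entries below $\rho$ of the branch $\bigcup_n u_n$ have supremum $\delta$, as required.

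**Step 2: ranks over $\bar N$.** Let $M=L_\gamma(\bar N)$ witness fullness. It contains the satisfaction relation of $\bar N$. So in $M$ we can define trees $\bar T_z$, for $z\in\bar Z$, in the same way over $\bar N$.

Working in $M$, prune each $\bar T_z$ repeatedly. At each stage, delete every $t$ for which, for some $\alpha<\bar\rho$, no $u$ with $t<_\alpha u$ remains. Take intersections at limit stages. The process stabilizes by Replacement.

Let $r_z(t)$ be the stage at which $t$ is deleted, or $\infty$ if it never is. For $u,t\in\bar T_z$, put $u\lhd_z t$ if $r_z(u)<r_z(t)$, with the convention that $\infty<\infty$. These relations have two properties.

1. *If $w\lhd_z u\lhd_z t$ and $\alpha<\bar\rho$, then there is $t'$ with $t<_\alpha t'$ and $w\lhd_z t'$.*

   Indeed, $t$ survives stage $r_z(u)$, or lies in the final tree. So there is $t'$ with $t<_\alpha t'$ and $r_z(t')\ge r_z(u)$.

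2. *For each finite sequence $t$ there is $\beta<\bar\rho$ such that, for all $z\in\bar Z$, if $t<_\beta t'\in\bar T_z$ then $t'\lhd_z t$.*

   For a single $z$, the least ordinal $\beta_z$ that causes the deletion of $t$ works. Put $\beta_z=0$ if there is none. By fullness, the function $z\mapsto\beta_z$ belongs to $\bar N$. It is bounded in $\bar\rho$, because $\bar N$ satisfies $|\bar Z|<\bar\rho=\operatorname{cf}\bar\rho$.

**Step 3: transfer along $\sigma$.** If $B\in M$ is a relation on $\bar N$, then $B\cap x\in\bar N$ for every $x\in\bar N$, by fullness. Put
$$N^*=\bigcup_{x\in\bar N}\sigma(x),\qquad B^*=\bigcup_{x\in\bar N}\sigma(B\cap x).$$
Note that $B^*\cap\sigma(x)=\sigma(B\cap x)$.

Any $\forall\exists$ statement with bounded matrix about finitely many such relations passes from $\bar N$ to $N^*$, with parameters moved by $\sigma$. To see this, fix $x\in\bar N$. By fullness, some transitive $y\in\bar N$ contains $x$, the parameters, and witnesses for all tuples from $x$. The statement that $y$ contains these witnesses is bounded and mentions only the restrictions of the relations to $y$. So $\sigma$ preserves it. Finally, every finite subset of $N^*$ is contained in some $\sigma(x)$.

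The lift of the satisfaction relation of $\bar N$ is the satisfaction relation of $N$, restricted to tuples from $N^*$. This follows from the elementarity of $\sigma$, applied to one formula at a time with the ordinal constants treated as variables. The trees have a bounded definition from satisfaction, so the lifted trees are the sets $T_z\cap N^*$, for $z\in Z$.

Lift the relation $\{(z,u,t):u\lhd_z t\}$, and let $\lhd$ be its section at $z^*$. This is a relation on $T_{z^*}\cap N^*$. By transfer, it satisfies (1) for all $\alpha<\rho$. Also by transfer, for each
$$t_n:=\sigma(\langle a_0,\dots,a_{n-1}\rangle),$$
it satisfies (2) with some $\beta\in\sigma[\bar\rho]$.

Let $W$ be the set of nodes at which an infinite $\lhd$-descending sequence starts.

For every $n$ and every $\beta\in\sigma[\bar\rho]$, we have $t_n<_\beta t_m$ for all large $m$. By (2), it follows that $t_m\lhd t_n$ for all large $m$. Hence $t_0\in W$.

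Finally, let $t\in W$ be witnessed by $t\rhd u\rhd w\rhd\cdots$, and let $\alpha<\rho$. By (1), there is $t'$ with $t<_\alpha t'$ and $t'\rhd w$. Then $t'\in W$. This proves $(*)$. ∎
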